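\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\OO}{\mathcal O}
\newcommand{\Sg}{\mathcal S}
\newcommand{\eps}{\epsilon}
\newcommand{\sm}{\mathrm{sm}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Lefschetz fibrations on Stein manifolds without deformation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every Stein manifold, with its given complex structure, is the
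total space of a holomorphic Lefschetz fibration over $\C$. We also show that
infinitely many critical points must be allowed, even for interiors of Stein
domains of complex dimension two.
\end{abstract}

\section{Introduction}

Giroux and Pardon \cite{GP} proved that every Stein domain can be deformed into
the total space of a Lefschetz fibration. Their theorem concerns compact
manifolds, and it changes the biholomorphism type. In this paper we remove both
restrictions. The price is that the fibration may have infinitely many critical
points, and we prove that this price cannot be avoided.

\subsection{Lefschetz fibrations on Stein manifolds}

Throughout, $X$ is a connected Stein manifold of complex dimension $n\ge1$, and
\emph{$J$-convex} means smooth and strictly plurisubharmonic. A \emph{Stein
domain} is a regular sublevel set of an exhausting $J$-convex function. We write
$\D$ for the open unit disk and $D_r$ for the closed disk of radius $r$.

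\begin{definition}\label{def:LF}
Let $B$ be $\C$ or $\D$. A holomorphic map $\pi:X\to B$ is a \emph{Lefschetz
fibration} if the following hold.
\begin{itemize}
\item The critical points are nondegenerate. Their values are distinct and form
a closed discrete subset of $B$.
\item Over the complement of the critical values, $\pi$ is a smooth fiber bundle.
\item For each critical point $p$ there are a closed ball $N$ centered at $p$,
in holomorphic Morse coordinates, and a disk $\Delta$ centered at $\pi(p)$, such
that $\pi:\pi^{-1}(\Delta)\setminus N^\circ\to\Delta$ is a trivial bundle of
manifolds with boundary.
\end{itemize}
\end{definition}

Since $\pi$ is not proper in general, the last two conditions are not automatic.
They say that the fibers do not change at infinity. They have the usual
consequence: up to homotopy, $X$ is obtained from a regular fiber by attaching
one $n$-cell for each critical point.

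\begin{theorem}\label{thm:main}
Every Stein manifold $X$ admits a Lefschetz fibration $\pi:X\to\C$. Such maps
are dense in $\OO(X)$.
\end{theorem}

To compare this with \cite{GP}, recall that a \emph{Stein Lefschetz fibration}
in their sense is a holomorphic map $V\to D_r$ from a compact complex manifold
with corners. It is a fiber bundle apart from finitely many nondegenerate
interior critical points with distinct values, and the union of the boundaries
of its fibers is a regular level set of a $J$-convex function. Rounding the
corners gives a Stein domain $V^\sm$. According to \cite[Theorem 1.5]{GP}, every
Stein domain is deformation equivalent to some $V^\sm$. The precise form of our
result says that a single function on $X$ does this for a whole exhaustion at
once, with nothing further happening outside the compact pieces.

\begin{theorem}\label{thm:refined}
Let $\phi:X\to\R$ be exhausting and $J$-convex, and put $X_t:=\{\phi\le t\}$.
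Let $c_0<c_1<\cdots$ be regular values tending to infinity, let $h\in\OO(X)$,
and let $\eps>0$. There are a Lefschetz fibration $\pi:X\to\C$ with
$|\pi-h|<\eps$ on $X_{c_0}$, and radii $r_1<r_2<\cdots$ tending to infinity,
such that the sets $V_j:=X_{c_j}\cap\{|\pi|\le r_j\}$ have the following
properties.
\begin{enumerate}
\item[(a)] The interior of $V_j$ contains $X_{c_{j-1}}$, as well as every
critical point of $\pi$ whose value lies in $D_{r_j}$.
\item[(b)] The map $\pi:V_j\to D_{r_j}$ is a Stein Lefschetz fibration, and
$V_j^\sm$ is deformation equivalent to $X_{c_j}$.
\item[(c)] There is a function $\tau$ with $\tau''\ge\tau'>0$ such that the
symplectic connection of $\pi$ for the form $i\partial\bar\partial\,\tau(\phi)$
is complete: each horizontal lift of a path of finite length stays in a compact
subset of $X$.
\end{enumerate}
\end{theorem}

\subsection{Lefschetz fibrations on Weinstein manifolds}

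Because of (c), the result has a symplectic counterpart, which needs no
assumption of finite type.

\begin{corollary}\label{cor:weinstein}
Every Weinstein manifold is Weinstein homotopic to one defined by an exhausting
$J$-convex function on a Stein manifold $X$, in such a way that $X$ carries a
Lefschetz fibration over $\C$ with complete symplectic connection.
\end{corollary}

\subsection{The number of critical points}

If $H_n(X)$ has infinite rank, then infinitely many critical points are clearly
needed. Suppose instead that $X$ has \emph{finite type}, meaning that some
exhausting $J$-convex function has compact critical set. One would then like a
fibration with finitely many critical points. The most natural form of this
statement is the Giroux--Pardon theorem with the deformation simply deleted: the
interior of every Stein domain is such a fibration, over $\C$ or over $\D$. This
is false.

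\begin{theorem}\label{thm:planar}
Let $V$ be a connected Stein domain of complex dimension two. Suppose that
$V^\circ$ admits a Lefschetz fibration over $\C$ or $\D$ with finitely many
critical points. Then the regular fibers have genus zero, and the intersection
form on $H_2(V;\R)$ is negative definite.
\end{theorem}

No boundary regularity of the fibration is assumed. The theorem excludes, for
example, the domain $\{(\log|z_1|)^2+(\log|z_2|)^2\le1\}\subseteq(\C^*)^2$, and
every other Stein domain diffeomorphic to $T^2\times D^2$.

There are obstructions in higher dimensions too. Recall that $X$ is
\emph{hyperconvex} if it has a continuous plurisubharmonic function $\psi<0$ for
which the sets $\{\psi\le-t\}$, $t>0$, are compact. Interiors of Stein domains
are hyperconvex.

\begin{theorem}\label{thm:infinite}
If $X$ is hyperconvex and $0<b_{n-1}(X)<\infty$, then every Lefschetz fibration
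$X\to\C$ has infinitely many critical points. In each dimension $n\ge2$ there is
a Stein manifold of finite type with no Lefschetz fibration having finitely many
critical points, over either $\C$ or $\D$.
\end{theorem}

Some topological hypothesis is needed in both theorems, since $z_2/(1-z_1)$ is a
trivial fibration of the unit ball of $\C^2$ over $\C$. We do not settle the
case of the base $\D$ for interiors of Stein domains of dimension $n\ge3$.

\subsection{Remarks about the proof}

We construct $\pi$ as a limit. Each step extends a fibration over a larger
sublevel set by adding a correction which is tiny on the old domain and huge
just outside it. Such a correction normally creates critical points along the
boundary of the old domain, with values close to those of the old function.
Along the horizontal boundary these values fill the whole base disk, so the
critical values of the limit would not be discrete.

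We avoid this by carrying $n-1$ auxiliary functions through the induction.
Together with the current approximation of $\pi$, they cut out an analytic
polyhedron whose faces satisfy a triangular independence condition. If the
correction begins with high powers of these $n$ functions, then every new
critical value lies outside the old disk (Proposition \ref{prop:step}). Away
from the polyhedron there is exponentially much room, and a random perturbation
supplies both the required transversality and the next polyhedron (Proposition
\ref{prop:outer}).

The quantitative theorem \cite[Theorem 1.7]{GP}, which rests on work of
Donaldson \cite{Don}, Auroux \cite{Aur} and Mohsen \cite{Moh}, is used at every
step. So we do not give an independent proof of the Giroux--Pardon theorem.
Polyhedra defined by $n$ functions, and their manipulation by high powers, go
back to Bishop \cite{Bis}. Our triangular condition resembles the one in L\^e's
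privileged polydisks \cite{Le}. The way we use the Ohsawa--Takegoshi theorem is
due to Demailly \cite{Dem}.

For the obstructions, we show that the top homology of the fibers is carried by
certain holomorphic hulls, and we study these hulls near the boundary by
Pinchuk's scaling method \cite{Pin}. Theorem \ref{thm:planar} is in the spirit
of the theorem of Duchamp--Stout \cite{DS} that smooth maximum modulus sets are
totally real. The passage from planar fibers to a definite form is known from
work of Etnyre \cite{Etn}, and the example in Theorem \ref{thm:infinite} is
built on a surface studied by Adachi \cite{Ada}.

We mention some other earlier work. In complex dimension two, Lefschetz
fibrations on Stein domains were first constructed, up to diffeomorphism, by
Loi--Piergallini \cite{LP} and Akbulut--Ozbagci \cite{AO}. Breen--Honda--Huang
\cite{BHH} reproved the Weinstein form of the Giroux--Pardon theorem, and proved
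uniqueness up to the moves proposed in \cite{GP}. Their results again concern
compact domains up to deformation. For affine algebraic manifolds, a generic
linear function is a Lefschetz fibration by classical Lefschetz theory. On an
arbitrary Stein manifold, Forstneri\v c \cite{For} constructed holomorphic
functions with any prescribed discrete critical set, but his construction does
not control the fibers at infinity.

\section{Review of complex geometry}\label{sec:review}

In \S\S\ref{sec:review}--\ref{sec:limit} we fix $\phi$ as in Theorem
\ref{thm:refined} and a closed embedding $(z_1,\ldots,z_d):X\to\C^d$. The
gradient $\nabla\phi$ is taken in the K\"ahler metric of $\phi$, and
$\xi:=\ker\partial\phi$. Estimates on compact sets are made in a fixed finite
atlas. The letter $k$ denotes a large integer, and implied constants do not
depend on $k$.

\subsection{Derivative estimates}

\begin{lemma}\label{lem:cauchy}
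Let $\psi$ be Lipschitz on a neighborhood of a compact set $Q$, and let $H=H_k$
be holomorphic with $H=O(e^{k\psi})$ on that neighborhood. Then
$dH=O(ke^{k\psi})$ and $D^2H=O(k^2e^{k\psi})$ near $Q$.

Suppose that $\psi$ is smooth. For $y\in Q$, put
$u_y(x):=\psi(y)+2\partial\psi(y)(x-y)$ in a chart, and $\hat H:=He^{-ku_y}$.
Then $d\hat H=O(k^{1/2})$ and $D^2\hat H=O(k)$ on the ball of radius $k^{-1/2}$
about $y$. In particular $dH=2kH\,\partial\psi+O(k^{1/2}e^{k\psi})$ on $Q$.
\end{lemma}

\begin{proof}
For the first part, apply Cauchy's inequalities on balls of radius $1/k$. For
the second, $\Re u_y=\psi+O(|x-y|^2)$, so $\hat H=O(1)$ on the ball of radius
$2k^{-1/2}$ about $y$. Apply Cauchy's inequalities on this ball.
\end{proof}

\subsection{Two results of Giroux and Pardon}

The first is \cite[Theorem 1.7]{GP}, applied to the function $(\phi-c)/(t-c)$.

\begin{theorem}[Giroux--Pardon]\label{thm:GP}
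Let $c$ be a regular value of $\phi$, let $t>c$, and let $A>0$. There is
$\eta>0$ such that, for all large $k$, some $G\in\OO(X)$ satisfies
\[
|G|\le e^{kA(\phi-c)}\ \text{ on }X_t,\qquad
|G|+k^{-1/2}\bigl|dG|_\xi\bigr|>\eta\ \text{ on }\{\phi=c\}.
\]
\end{theorem}

\begin{definition}
Let $c$ be a regular value and let $r>0$. A function $F\in\OO(X)$ is
\emph{$(c,r)$-adapted} if
\begin{itemize}
\item $dF|_\xi\ne0$ at every point of $\{\phi=c,\ |F|\le r\}$, and
\item $d|F|(\nabla\phi)>0$ at every point of $\{\phi\le c,\ |F|\ge r\}$.
\end{itemize}
\end{definition}

This condition is open in $C^1(X_c)$. When $n=1$, the first item says that the
set in question is empty.

\begin{lemma}[{Giroux--Pardon \cite[\S5]{GP}}]\label{lem:GP}
Suppose that $F$ is $(c,r)$-adapted and that its critical points in $X_c$ are
nondegenerate with distinct values. Then $F:X_c\cap\{|F|\le r\}\to D_r$ is a
Stein Lefschetz fibration whose smoothing is deformation equivalent to $X_c$.
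\end{lemma}

The deformation in \cite{GP} rounds the corners of $X_c\cap\{|F|\le s\}$ for
$s\ge r$. It requires $d\phi$ and $d\log|F|$ to be independent or positively
proportional where $|F|\ge r$, and this follows from the second item above.

\subsection{Random holomorphic functions}

Given a weight $\psi$, we write
$J_xH:=e^{-k\psi(x)}(H(x),dH(x))\in\C^{n+1}$ for the normalized jet in a chart.

\begin{lemma}\label{lem:random}
Let $\psi$ be locally Lipschitz and plurisubharmonic on $X$, and let
$Y\subseteq X$ be compact. There is $C$ such that, for all large $k$, there is a
random element $S$ of a finite dimensional subspace of $\OO(X)$ with two
properties:
\begin{itemize}
\item We always have $|S|\le k^{-2}e^{k\psi}$ on $Y$.
\item For each $x\in Y$, the law of $J_xS$ has a density bounded by $k^C$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose concentric closed balls $B_1\Subset B_2\Subset B_3$ in $\C^d$ with
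$Y\subseteq B_1$. There is a Stein open neighborhood $W$ of $X$ in $\C^d$ with a
holomorphic retraction $\varrho:W\to X$ \cite[Chapter 3]{ForBook}. Apply the
Ohsawa--Takegoshi theorem \cite{OT}, for extension from a point, on the bounded
pseudoconvex set $W\cap B_3^\circ$. For each $x\in Y$ it gives a holomorphic
function $\sigma_x$ with
\[
\sigma_x(x)=e^{k\psi(x)},\qquad
\int_{W\cap B_3^\circ}|\sigma_x|^2e^{-2k\psi\circ\varrho}=O(1).
\]
The mean value inequality on balls of radius $1/k$ gives
$\sigma_x=O(k^de^{k\psi})$ on $X\cap B_2$. By Oka--Weil approximation on
$X\cap B_2$, we may replace $\sigma_x$ by an element of $\OO(X)$ with the same
bound and with $|\sigma_x(x)|\ge\frac34e^{k\psi(x)}$. By Lemma \ref{lem:cauchy},
$|\sigma_x|\ge\frac12e^{k\psi}$ on the ball of radius $k^{-d-2}$ about $x$.

Cover $Y$ by $O(k^{2n(d+2)})$ such balls, with functions $\sigma_\alpha$, and set
\[
S:=k^{-M}\sum_\alpha\sigma_\alpha\cdot
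\Bigl(a_{\alpha0}+\sum_{l=1}^da_{\alpha l}z_l\Bigr),\qquad M:=2n(d+2)+d+3.
\]
Here the $a_{\alpha l}$ are independent and uniform in the unit disk. The first
property is clear.

Given $x\in Y$, choose $\alpha$ with $|\sigma_\alpha(x)|\ge\frac12e^{k\psi(x)}$,
and choose $n$ of the $z_l$ whose Jacobian at $x$ is bounded below by a fixed
constant. Condition on all coefficients except $a_{\alpha0}$ and the
corresponding $n$ coefficients $a_{\alpha l}$. Then $J_xS$ is a complex affine
function of these $n+1$ variables. Its determinant is
$(k^{-M}\sigma_\alpha(x)e^{-k\psi(x)})^{n+1}$ times that Jacobian, which gives
the density bound.
\end{proof}

\section{The inductive construction}

\begin{definition}
A \emph{triangular system of level $b$} is a tuple
$f=(f_1,\ldots,f_n)\in\OO(X)^n$ whose polyhedron
$P(f):=X_b\cap\{|f_1|\le1,\ldots,|f_n|\le1\}$ satisfies:
\begin{itemize}
\item $P(f)$ is disjoint from $\{\phi=b\}$.
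\item For each $i$, we have $df_1\wedge\cdots\wedge df_i\ne0$ at every point of
$P(f)$ where $|f_i|=1$.
\end{itemize}
\end{definition}

Both conditions say that a certain compact set is empty, so they are open in
$C^1(X_b)$.

\subsection{Producing a triangular system}

\begin{proposition}\label{prop:outer}
Let $a<b<c<b'$, where $c$ and $b'$ are regular values. Let $A>0$ and
$0<\delta\le A(b-a)$. Put $Y:=X_{b'+1}$ and $\Sigma:=\{b\le\phi\le b'+1\}$. Let
$\psi$ be locally Lipschitz and plurisubharmonic on $X$, with
\[
\psi\ge A(\phi-a)\text{ on }Y,\quad \psi=A(\phi-a)\text{ on }\Sigma,\quad
\psi\le A(b-a)\text{ on }X_b.
\]
Let $T_k\in\OO(X)$ be $O(1+e^{k\psi})$ on $Y$ and $O(k^{-2}e^{k\psi})$ on
$\Sigma$. Then for all large $k$ there are $F\in\OO(X)$, radii $2\le r<r'$, and
a triangular system $f'$ of level $b'$ with $f'_1=F/r'$, such that:
\begin{enumerate}
\item[(1)] $|F-T_k|\le e^{kA(\phi-a)}+2k^{-2}e^{k\psi}$ on $Y$.
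\item[(2)] $F$ has no critical point in $X_{b'}\cap\{\psi\ge\delta\}$ with
$|F|\le1$.
\item[(3)] $F$ is $(c,r)$-adapted, $|F|<r$ on $X_b$, and $F$ has no critical
point in $\{c\le\phi\le b'\}$ with $|F|\le r$.
\item[(4)] $X_c$ lies in the interior of $P(f')$.
\item[(5)] The critical points of $F$ in $X_{b'}$ are nondegenerate and have
distinct values.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\theta:=A(c-a)$, so that $\psi\le\theta$ on $X_c$. Take $G$ and $\eta$ from
Theorem \ref{thm:GP} with $t=b'+1$. Let $S_1,\ldots,S_n$ be independent copies
of the random function of Lemma \ref{lem:random}, and define
\[
F=g_1:=T_k+e^{k\theta}G+S_1,\qquad g_i:=S_i\quad(2\le i\le n).
\]
Then (1) holds with room to spare. Every $g_i$ is $O(1+e^{k\psi})$ on $Y$, and
hence $O(e^{k\psi})$ on a fixed neighborhood of
$Q:=X_{b'}\cap\{\psi\ge\delta\}$. Note that $Q\supseteq\{b\le\phi\le b'\}$. Fix
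numbers $\theta<\theta_1<\cdots<\theta_n<A(b'-a)$, and set
\[
R_i:=e^{k\theta_i},\qquad f'_i:=g_i/R_i,\qquad
r:=\tfrac12\eta e^{k\theta},\qquad r':=R_1.
\]

\textbf{Part I.} Let $\eps:=k^{-L}$, where $L\ge3$ is to be chosen. We show that
the following events can be avoided simultaneously.
\begin{enumerate}
\item[(E1)] At some $x\in Q$ we have $|g_1|\le\eps e^{k\psi}$ and $dg_1=0$.
\item[(E2)] At some $x\in\{\phi=b'\}$ we have $|g_i|\le\eps e^{k\psi}$ for all $i$.
\item[(E3)] For some $i$, at some $x\in Q$, we have $|g_j|\le\eps e^{k\psi}$ for
all $j<i$, $|g_i|=R_i$, and $dg_1\wedge\cdots\wedge dg_i=0$.
\end{enumerate}
Take $\eps$-nets in $Q$ and in $\{\phi=b'\}$, with $O(\eps^{-2n})$ and
$O(\eps^{-2n+1})$ points respectively. At a net point $y$, the jets $J_yg_i$ are
$O(k)$, and their joint density is at most $k^{nC}$. If $x$ is within $\eps$ of
$y$, then by Lemma \ref{lem:cauchy} the jet $J_yg_i$ differs from
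$e^{-k\psi(y)}(g_i(x),dg_i(x))$ by $O(\eps')$, where $\eps':=k^2\eps$. So each
event forces the jets at some net point into a thin set. We estimate its volume
up to a power of $k$ which does not depend on $L$.

For (E1) the volume is $\eps'^{\,2n+2}$, and for (E2) it is $\eps'^{\,2n}$. For
(E3) there are three constraints on separate coordinates. First, $i-1$ of the
values are $O(\eps')$. Second, one value is within $O(\eps')$ of a given circle.
Third, one of the $i$ differentials is within $O(\eps')$ of the span of the
others. By Fubini's theorem the exponent of $\eps'$ is
\[
2(i-1)+1+2(n-i+1)=2n+1.
\]
Summing over the nets, the total probability is $O(k^{C'}\eps)$, with $C'$
independent of $L$. Take $L>C'$, and fix a sample for which none of the events
occurs. Then (2) holds, because $\eps e^{k\delta}>1$ for large $k$.

\textbf{Part II.} We check that $f'$ is triangular. On $\{\phi=b'\}$ we have
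$R_i\le\eps e^{k\psi}$ for every $i$. Since (E2) fails, $P(f')$ misses this
level set.

Suppose that $x\in P(f')$ and $|g_i(x)|=R_i$. The upper bound on $g_i$ gives
$\psi(x)\ge\theta_i-O(1/k)$. Thus $x\in Q$, and
$|g_j(x)|\le R_j\le\eps e^{k\psi(x)}$ for $j<i$. Since (E3) fails,
$dg_1\wedge\cdots\wedge dg_i\ne0$ at $x$. Finally, (4) holds because
$g_i=O(e^{k\theta})$ on $X_c$.

\textbf{Part III.} We prove (3). On $X_b$ we have $F=O(e^{kA(b-a)})$, so $|F|<r$
there. On $\Sigma$ we have $F-e^{k\theta}G=O(k^{-2}e^{k\psi})$, so Lemma
\ref{lem:cauchy} gives
\begin{equation}\label{eq:trans}
|F|+k^{-1/2}\bigl|dF|_\xi\bigr|>\tfrac34\eta e^{k\theta}
\quad\text{on }\{\phi=c\}.
\end{equation}
This implies the first condition of adaptedness. A point of $X_c$ with
$|F|\ge r$ satisfies $\phi\ge c-O(1/k)$. At such a point $|\nabla\phi|$ is
bounded below, and $dF/F=2kA\,\partial\phi+O(k^{1/2})$ by Lemma
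\ref{lem:cauchy}. Hence
$d\log|F|(\nabla\phi)=kA|\nabla\phi|^2+O(k^{1/2})>0$, which is the second
condition.

Next, no critical point $x$ of $F$ lies within $k^{-3/4}$ of a point
$y\in\{\phi=c\}$. Indeed, with $\hat F=Fe^{-ku_y}$ we would have
$d\hat F(x)=-k\hat F(x)\,du_y$, where $du_y=2A\,\partial\phi(y)$ is a constant
nonzero covector with kernel $\xi_y$. Lemma \ref{lem:cauchy} would give
$\hat F(x)=O(k^{-1/2})$, and also $d\hat F(x)|_{\xi_y}=0$. Moving from $x$ to
$y$, we would get $\hat F(y)=O(k^{-1/4})$ and $d\hat F(y)|_{\xi_y}=O(k^{1/4})$,
contradicting \eqref{eq:trans}.

A critical point in $\{c\le\phi\le b'\}$ therefore has
$\psi\ge\theta+\gamma k^{-3/4}$ for a fixed $\gamma>0$. Since (E1) fails, its
value has modulus at least $k^{-L}e^{\gamma k^{1/4}}e^{k\theta}$, which exceeds
$r$.

\textbf{Part IV.} All the properties obtained so far survive a sufficiently
small perturbation of $F$. By Sard's theorem, adding a small generic linear
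function of $z_1,\ldots,z_d$ makes all critical points nondegenerate. Only
finitely many of them lie in $Y$, and adding a small polynomial separates their
values. This gives (5).
\end{proof}

\subsection{Crossing the boundary of a polyhedron}

The next proposition is the heart of the construction.

\begin{proposition}\label{prop:step}
Let $f$ be a triangular system of level $b$, with polyhedron $P$. There is a
compact neighborhood $U\subseteq X_b$ of $P$ with the following property. For
all regular values $c,b'$ with $b<c<b'$ and every $\eps>0$, there are $F,r,r',f'$
as in Proposition \ref{prop:outer}, satisfying (3), (4), (5) and
\begin{enumerate}
\item[(1$'$)] $|F-f_1|<\eps$ on $U$.
\item[(2$'$)] $F$ has no critical point in $X_{b'}\setminus P^\circ$ with $|F|\le1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\mu:=\max_i\log|f_i|$ and $\mu^+:=\max(\mu,0)$. By compactness, for small
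$\delta\in(0,1)$ the set $N:=X_b\cap\{\mu\le2\delta\}$ misses $\{\phi=b\}$, and
for each $i$,
\begin{equation}\label{eq:indep}
df_1\wedge\cdots\wedge df_i\ne0\quad\text{on }N\cap\{|f_i|\ge e^{-\delta}\}.
\end{equation}
Let $U:=X_b\cap\{\mu\le\delta/2\}$. Choose $a<b$ with $N\subseteq\{\phi<a\}$.
Then choose $A$ so large that $A(\phi-a)<-2\delta$ on $N$ and
$A(b-a)\ge1+\max_Y\mu^+$. Proposition \ref{prop:outer} applies to
\[
\psi:=\max\{\mu^+-\delta,\ A(\phi-a)\},\qquad
T_k:=f_1+\sum_{i=1}^n(e^{-\delta}f_i)^k.
\]
On a fixed neighborhood of $N$ we have $\psi=\mu^+-\delta\ge-\delta$ and
$A(\phi-a)\le\psi-\delta$. So (1) and Lemma \ref{lem:cauchy} give
\begin{equation}\label{eq:error}
F-T_k=O(k^{-2}e^{k\psi}),\qquad d(F-T_k)=O(k^{-1}e^{k\psi})\qquad\text{on }N.
\end{equation}
Since $\psi\le-\delta/2$ on $U$, we obtain (1$'$) for large $k$.

On $X_{b'}\setminus N$ we have $\psi\ge\delta$, so there (2$'$) follows from
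(2). It remains to consider a critical point $x\in N\setminus P^\circ$, where
necessarily $\mu(x)\ge0$. Put
\[
w:=e^{k\psi(x)}=\max_i|e^{-\delta}f_i(x)|^k\ge e^{-k\delta},
\]
and let $\ell$ be the largest index with $|f_\ell(x)|\ge e^{-\delta}$. For
$i>\ell$, the differential of $(e^{-\delta}f_i)^k$ at $x$ is
$O(ke^{-2k\delta})=O(w/k)$. By \eqref{eq:error}, therefore,
\[
0=dF(x)=\sum_{i\le\ell}\alpha_i\,df_i(x)+O(w/k),
\]
where $\alpha_1=1+ke^{-k\delta}f_1(x)^{k-1}$ and
$\alpha_i=ke^{-k\delta}f_i(x)^{k-1}$ for $i\ge2$. By \eqref{eq:indep} and
compactness, $\alpha_i=O(w/k)$ for all $i\le\ell$.

An index $i$ maximizing $|f_i(x)|$ is at most $\ell$, and it has
$|\alpha_i|\ge ke^{-2\delta}w-1$. Hence $w=O(1/k)$, and so $\alpha_1\to0$. This
forces $ke^{-k\delta}|f_1(x)|^{k-1}\ge\frac12$, which for large $k$ implies
$|f_1(x)|\ge e^{\delta/2}$. Finally $F(x)=f_1(x)+O(w)$, so $|F(x)|>1$.
\end{proof}

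\section{Lefschetz fibrations on Stein and Weinstein manifolds}\label{sec:limit}

\begin{proof}[Proof of Theorem \ref{thm:refined}]
\textbf{Part I.} Choose regular values $b_j\in(c_j,c_{j+1})$ for $j\ge0$, and a
number $a\in(c_0,b_0)$. Apply Proposition \ref{prop:outer} with
$(b,c,b')=(b_0,c_1,b_1)$, $A=1$, $\delta=b_0-a$, $\psi=\phi-a$ and $T_k=h$. For
large $k$ we get a function $\pi_1$ with $|\pi_1-h|<\eps/2$ on $X_{c_0}$, radii
$r_1<r_1'$, and a triangular system of level $b_1$ with first entry
$\pi_1/r_1'$.

Suppose that we have a triangular system of level $b_j$ with first entry
$\pi_j/r_j'$. Let $P_j$ be its polyhedron, and let $U_j$ be the neighborhood
given by Proposition \ref{prop:step}. Apply that proposition with
$(b,c,b')=(b_j,c_{j+1},b_{j+1})$, and multiply the resulting $F,r,r'$ by $r_j'$.
This gives $\pi_{j+1},r_{j+1},r_{j+1}'$ and the next system. We have
$r_{j+1}\ge2r_j'$, and we may make $|\pi_{j+1}-\pi_j|<\eps_j$ on $U_j$ for any
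$\eps_j>0$ chosen after step $j$. Note that
$X_{c_j}\subseteq P_j^\circ\subseteq U_j\subseteq X_{c_{j+1}}$.

The function $\pi_j$ has the following properties.
\begin{enumerate}
\item[(i)] Its critical points in $P_j$ are nondegenerate with distinct values.
\item[(ii)] It is $(c_j,r_j)$-adapted, and its modulus is less than $r_j$ on
$X_{c_{j-1}}$. It has no critical point in $P_j\cap\{\phi\ge c_j\}$ with value
in $D_{r_j}$.
\item[(iii)] If $j\ge2$, it has no critical point in
$P_j\setminus P_{j-1}^\circ$ with value in $D_{r'_{j-1}}$.
\end{enumerate}
These properties are stable under perturbations which are uniformly small on
$U_j$. Choose $\eps_j$ so that they hold for every holomorphic function within
$2\eps_j$ of $\pi_j$ on $U_j$, with $\eps_1\le\eps/4$ and
$\eps_j\le\eps_{j-1}/2$. Then $\pi:=\lim\pi_j$ exists, satisfies
$|\pi-h|<\eps$ on $X_{c_0}$, and has properties (i)--(iii) for every $j$.

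Consider a critical point of $\pi$ with value in $D_{r_j}$. By (iii) for all
larger indices, it lies in $P_j$. By (ii), it lies in the interior of $V_j$.
This proves (a), and (b) follows from Lemma \ref{lem:GP}. The first condition of
Definition \ref{def:LF} follows from (a) and (i).

\textbf{Part II.} We prove (c). By adaptedness and compactness, there are
$\delta_j\in(0,c_{j+1}-c_j)$ and $C_j$ with the following property. At each
point of the shell
\[
\Sigma_j:=\{c_j\le\phi\le c_j+\delta_j,\ |\pi|\le r_j\},
\]
each unit vector of $\C$ has a lift in $\xi$ of length at most $C_j$ in the
metric of $\phi$. Choose $\tau$ with $\tau''\ge\tau'>0$ and with
$\tau''/\tau'\ge2C_j^2/\delta_j^2$ on $[c_j,c_j+\delta_j]$ for every $j$. The
metric of $\Phi:=\tau(\phi)$ satisfies
\begin{equation}\label{eq:metric}
|v|_\Phi^2=\tau'|v|_\phi^2+2\tau''|\partial\phi(v)|^2\ge\tfrac12\tau''\,d\phi(v)^2.
\end{equation}
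The fibers are complex, so the horizontal lift $v$ of a unit vector is its
shortest lift in this metric. On $\Sigma_j$ this gives
$|v|^2_\Phi\le\tau'C_j^2$, and hence $|d\phi(v)|\le\delta_j$. A horizontal path
which crosses $\Sigma_j$ therefore projects to a path of length at least $1$. A
path of finite length lies in $D_{r_j}$ for all large $j$, so each of its lifts
crosses only finitely many shells. This proves (c).

\textbf{Part III.} By (c), radial parallel transport trivializes $\pi$ over
every disk of regular values. Let $p$ be a critical point and $N$ a small ball
about it in Morse coordinates. Take a disk $\Delta$ about $\pi(p)$ whose closure
contains no other critical value, and over whose closure $\pi|_{\partial N}$ is
a submersion. Modify the connection on a compact set so that it is tangent to
$\partial N$ over $\Delta$. It remains complete, and radial transport now
trivializes $\pi^{-1}(\Delta)\setminus N^\circ$. So $\pi$ is a Lefschetz
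fibration.
\end{proof}

Theorem \ref{thm:main} follows, since any compact set lies in $X_{c_0}$ when
$c_0$ is large.

\begin{proof}[Proof of Corollary \ref{cor:weinstein}]
By Cieliebak--Eliashberg \cite[Theorem 1.1(a)]{CE}, the given Weinstein
structure is homotopic to the one defined by an exhausting $J$-convex Morse
function $\phi$ on a Stein manifold $X$. Take $\pi$ and $\Phi=\tau(\phi)$ from
Theorem \ref{thm:refined}. The Liouville field of $\Phi$ is a constant multiple
of its gradient $v$. Since $|v|_\Phi^2=\tau'd\phi(v)$, inequality
\eqref{eq:metric} gives $d\phi(v)\le2\tau'/\tau''\le2$, so this field is
complete. The same estimate applies to $(1-t)\phi+t\Phi$ for each $t\in(0,1]$.
These functions all have the same level sets and critical points, so they define
the required Weinstein homotopy.
\end{proof}

\section{Fibrations with finitely many critical points}

In this section $F_c:=\pi^{-1}(c)$, and homology has complex coefficients unless
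stated otherwise. If $\pi$ has finitely many critical points and $c$ is a
regular value, then $H_{n-1}(F_c)\to H_{n-1}(X)$ is onto, with finite
dimensional kernel.

We use some standard facts about a Stein manifold \cite{Hor}. Holomorphic forms
compute its cohomology. The holomorphic hull $\hat K$ of a compact set $K$ has a
basis of Stein neighborhoods. Sections of holomorphic vector bundles near
$\hat K$ are limits of global sections. Every continuous plurisubharmonic
function has the same maximum on $\hat K$ as on $K$.

\subsection{Hulls and the homology of the fibers}

\begin{lemma}\label{lem:hull}
Let $U$ be a Stein manifold of dimension $n$. Let $\pi:U\to\{t_-<|c|<t_+\}$ be a
holomorphic submersion which is a smooth fiber bundle, with
$\dim H_{n-1}(F_c)<\infty$. There are compact sets $K_t\subseteq\{|\pi|=t\}$,
for $t_-<t<t_+$, with the following property. If $t_0<|c|<t_1$ and
$K=K_{t_0}\cup K_{t_1}$, then $H_{n-1}(O)\to H_{n-1}(F_c)$ is onto for every
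open set $O\subseteq F_c$ containing $F_c\cap\hat K$.
\end{lemma}

\begin{proof}
For a holomorphic $n$-form $\Omega$ on $U$, the classes
$I_\Omega(c):=[\Omega/d\pi]\in H^{n-1}(F_c)$ form a holomorphic section of a
flat bundle over the annulus. Fix a holomorphic trivialization of this bundle.
Cover the circle $|c|=t$ by finitely many closed arcs, and transport a basis of
cycles along each arc. The cycles sweep out a compact set $K_t$ with
$\sup_{|c|=t}|I_\Omega|\le C_t\sup_{K_t}|\Omega|$. By the maximum principle,
\begin{equation}\label{eq:periods}
|I_\Omega(c)|\le C\sup_K|\Omega|\qquad(t_0<|c|<t_1).
\end{equation}

Suppose that the conclusion fails for $O$. Choose a Stein neighborhood $W$ of
$\hat K$ with $W\cap F_c\subseteq O$. Some nonzero class in $H^{n-1}(F_c)$
vanishes on $W\cap F_c$. Represent it by a holomorphic form $\alpha$, and write
$\alpha=d\beta$ on $W\cap F_c$ with $\beta$ holomorphic (take $\beta=0$ if
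$n=1$). By Cartan's Theorem B, extend $\alpha$ to $U$ and $\beta$ to $W$. Then
$d\pi\wedge(\alpha-d\beta)=(\pi-c)\Theta$ for a holomorphic $n$-form $\Theta$ on
$W$. Approximate $\beta$ and $\Theta$ near $\hat K$ by global forms $\beta_m$
and $\Theta_m$. The forms
\[
\Omega_m:=d\pi\wedge(\alpha-d\beta_m)-(\pi-c)\Theta_m
\]
tend to zero on $K$, whereas $I_{\Omega_m}(c)=[\alpha]\ne0$. This contradicts
\eqref{eq:periods}.
\end{proof}

\subsection{Fibrations over the plane}

\begin{proposition}\label{prop:plane}
Let $X$ be hyperconvex with $b_{n-1}(X)<\infty$, and let $\pi:X\to\C$ be a
Lefschetz fibration with finitely many critical points. Then $H_{n-1}(F_c)=0$
for regular values $c$.
\end{proposition}

\begin{proof}
Let $\psi<0$ be as in the definition of hyperconvexity. Apply Lemma
\ref{lem:hull} to $U=\{|\pi|>t_-\}$, where $t_->1$ exceeds the moduli of the
critical values. Fix $t_0>t_-$, and choose $s>0$ with $\psi\le-3s$ on $K_{t_0}$.
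Since $\pi$ is bounded on $\{\psi\le-s\}$, there is $c$ with $|c|>t_0$ and
$\psi>-s$ on $F_c$. Choose $\lambda>0$ with $\lambda\log|c|<s$, and then $t_1$
with $\lambda\log t_1>3s$.

The plurisubharmonic function $\psi-\lambda\log|\pi|$ is at most $-3s$ on
$K_{t_0}\cup K_{t_1}$, and it exceeds $-2s$ on $F_c$. So the hull misses $F_c$,
and we may take $O=\varnothing$ in the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:infinite}]
The first assertion follows from Proposition \ref{prop:plane}.

For the second, let $\D/\Gamma$ be a closed hyperbolic surface, and let $Y$ be
the quotient of $\D\times\D$ by the action
$(z,w)\mapsto(\gamma z,\overline{\gamma\bar w})$ of $\Gamma$. This surface is
hyperconvex and has no nonconstant bounded holomorphic function \cite{Ada}. The
function
\[
-\log\frac{(1-|z|^2)(1-|w|^2)}{|1-zw|^2}
\]
is exhausting and $J$-convex on $Y$, and its critical set is the copy
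$\{w=\bar z\}$ of $\D/\Gamma$. Put $X:=Y\times\mathbb A^{n-2}$, where
$\mathbb A=\{1<|u|<2\}$. Then $X$ is hyperconvex, of finite type, and homotopy
equivalent to $\D/\Gamma\times T^{n-2}$. The first assertion rules out the base
$\C$.

A holomorphic map $X\to\D$ is constant along each copy of $Y$, so it has no
isolated critical point. If it were a Lefschetz fibration, it would thus be a
fiber bundle over $\D$. Then $X$ would be homotopy equivalent to a Stein
manifold of dimension $n-1$, which is impossible because $H_n(X)\ne0$.
\end{proof}

\subsection{Fibrations over the disk}

A closed subset $Z$ of a complex manifold $M$ has the \emph{local maximum
property} if the following holds. For every open $B\Subset M$, every continuous
plurisubharmonic function $v$ near $Z\cap\bar B$, and every $x\in Z\cap B$,
there is $y\in Z\cap\partial B$ with $v(y)\ge v(x)$. In a Stein manifold,
$\hat K\setminus K$ has this property in the complement of $K$. This is Rossi's
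principle \cite{Ros}, in its plurisubharmonic form \cite{Slo}. It follows
directly from the definition that the property passes to Kuratowski limits of
closed sets. Recall also that every sequence of closed sets has a subsequence
with such a limit.

We first treat a model problem on the Siegel domain
\[
\Sg:=\{(z,w)\in\C^2:\delta>0\},\qquad\delta:=\Im w-|z|^2.
\]

\begin{lemma}\label{lem:model}
Let $g\in\OO(\Sg)$ satisfy $\Im g\ge a\delta$, where $a>0$. Let $Z\subseteq\Sg$
have the local maximum property, and suppose that $\Im g\le\Lambda\delta$ on
$Z$. Then at each point of $Z$ we have $g_w\ne0$, and $d\delta$ vanishes on
$\ker dg$.
\end{lemma}

\begin{proof}
We use the following principle. Let $v$ be continuous and plurisubharmonic near
$Z$, bounded above on $Z$, and at most $m$ on $Z\cap\{\delta\le\sigma\}$ for
some $\sigma>0$. Then $v\le m$ on $Z$. To see this, apply the local maximum
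property to $v-\eta\log|w+i|$ on $\{\delta>\sigma,\ |w|<R\}$. Then let
$R\to\infty$ and $\eta\to0$.

For fixed $z$, the variable $\zeta:=w-i|z|^2$ ranges over the upper half plane,
and $\Im\zeta=\delta$. The Nevanlinna representation gives a real number $a_z$
and a positive measure $\mu_z$ on $\R$ with
\[
\frac{\Im g}\delta=a_z+\int\frac{d\mu_z(t)}{|t-\zeta|^2},\qquad
g_w=a_z+\int\frac{d\mu_z(t)}{(t-\zeta)^2},\qquad a_z\ge0.
\]
The function $e:=\operatorname{dist}(g_w,[a,\infty))$ is continuous and
plurisubharmonic, and $e\le|g_w-\Im g/\delta|$. For $(z,w)\in Z$ and $s>0$ we
therefore have
\[
e(z,w+is)\le\int\frac{2(\delta+s)}{|t-\zeta-is|^3}\,d\mu_z(t),\qquad
\int\frac{d\mu_z(t)}{|t-\zeta|^2}\le\Lambda.
\]
In particular $e(z,w+is)\le2\Lambda$. So for $0<\sigma<1$ the plurisubharmonic
function
\[
v_\sigma(z,w):=\int_\sigma^1e(z,w+is)\,\frac{ds}s
\]
is bounded on $Z$. On $Z\cap\{\delta\le\sigma\}$ we have $(\delta+s)/s\le2$ in
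the range of integration, and so
\[
v_\sigma\le\iint_{s>0}\frac{4\,ds\,d\mu_z(t)}{(|t-\zeta|^2+s^2)^{3/2}}
=4\int\frac{d\mu_z(t)}{|t-\zeta|^2}\le4\Lambda.
\]
By the principle, $v_\sigma\le4\Lambda$ on all of $Z$. Letting $\sigma\to0$
forces $e=0$ on $Z$. Thus $g_w$ is real and at least $a$ on $Z$.

It follows that $u:=|g_z/g_w+2i\bar z|$ is defined near $Z$. It is
plurisubharmonic, being the modulus of a pluriharmonic function. The disk
$t\mapsto(z+t,w+2i\bar zt)$, $|t|<\delta^{1/2}$, lies in $\Sg$, and $\Im g>0$ on
it. By the Schwarz lemma, $|g_z+2i\bar zg_w|\le2\delta^{-1/2}\Im g$. Hence
$u\le C\delta^{1/2}$ on $Z$, where $C=2\Lambda/a$.

For $\eta>0$, the function $u-\eta\Im g$ is bounded above on $Z$, and it is at
most $C\sigma^{1/2}$ where $\delta\le\sigma$. Applying the principle and letting
$\sigma,\eta\to0$, we get $u=0$ on $Z$. Finally, $\ker dg$ is spanned by
$\partial_z-(g_z/g_w)\partial_w$, on which $\partial\delta$ has modulus $u/2$.
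\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:planar}]
Write $V=\{\rho\le0\}$ with $\rho$ a $J$-convex defining function, and put
$X:=V^\circ$. Over $\C$, the fibers have genus zero by Proposition
\ref{prop:plane}. Parts I--III prove the same over $\D$.

\textbf{Part I.} Let $t_-\in(0,1)$ exceed the moduli of the critical values, and
apply Lemma \ref{lem:hull} to $U=\{|\pi|>t_-\}$. The function $\eps:=-\log|\pi|$
is positive and pluriharmonic on $U$. By Hopf's lemma, $\eps\ge a|\rho|$ for
some $a>0$.

Fix $t_0\in(t_-,1)$, and choose $\kappa>0$ with $\rho\le-\kappa\eps$ on
$K_{t_0}$. For $t_0<t<1$ let $Z_t$ be the hull of $K_{t_0}\cup K_t$ in $U$. The
plurisubharmonic function $\rho+\kappa(\eps+\log t)$ is nonpositive on both
compact sets, and hence on $Z_t$. Let $Z$ be the limit of the sets $Z_t$ in
$U_0:=\{|\pi|>t_0\}$ along some sequence $t\to1$. Then $Z$ has the local maximum
property in $U_0$, and
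\begin{equation}\label{eq:depth}
\kappa\eps\le|\rho|\le\eps/a\quad\text{on }Z.
\end{equation}
For fixed $c$ with $|c|>t_0$, the sets $Z_t\cap F_c$ lie in a fixed compact set
once $t$ is near $1$. Along our sequence they therefore eventually lie in any
given neighborhood $O$ of $Z\cap F_c$ in $F_c$. So $H_1(O)\to H_1(F_c)$ is onto
for every such $O$.

\textbf{Part II.} On $F_c$ let $q:=\rho/\eps$, and use the K\"ahler metric with
form $i\partial\bar\partial q$, so that $\Delta q=2$. We claim that there are
$s_0$ and $C$ with the following property. For every $\eta>0$, if $|c|$ is close
enough to $1$, then at each $x\in Z\cap F_c$:
\begin{itemize}
\item[($*$)] $\exp_x$ embeds the closed disk of radius $s_0$, we have
$|\nabla^3q|<C$ on its image, and $|\nabla q(x)|<\eta$.
\end{itemize}
It suffices to take a sequence $x_\nu\in Z$ with $\eps_\nu:=\eps(x_\nu)\to0$,
and to find a subsequence along which the fibers and the functions $q$ converge
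smoothly near $x_\nu$, to a limit which is critical at the base point.

By \eqref{eq:depth}, $x_\nu$ is within $O(\eps_\nu)$ of a point
$p_\nu\in\partial V$. Choose holomorphic coordinates centered at $p_\nu$, with
uniform bounds, in which
\[
\rho=|z|^2-\Im w+O(|z|^3+|z||w|+|w|^2).
\]
Replace $(z,w)$ by $(\eps_\nu^{1/2}z,\eps_\nu w)$. In the new coordinates
$\rho/\eps_\nu\to-\delta$ smoothly on compact subsets of $\C^2$. After passing
to a subsequence, $x_\nu\to x_\infty$ with $\delta(x_\infty)\ge\kappa$.

Each compact convex subset of $\Sg$ lies in $X$ for large $\nu$. By the Schwarz
lemma, $\pi$ maps it into a hyperbolic ball of bounded radius about
$\pi(x_\nu)$, so it lies in $U_0$ for large $\nu$. On such sets we may define
\[
g_\nu:=i-\frac i{\eps_\nu}\log\frac\pi{\pi(x_\nu)},\qquad\text{so that}\quad
g_\nu(x_\nu)=i,\quad\Im g_\nu=\eps/\eps_\nu>0.
\]
These functions form a normal family. Passing to a further subsequence,
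$g_\nu\to g\in\OO(\Sg)$, and the rescaled copies of $Z$ converge to a set
$Z_\infty\ni x_\infty$ with the local maximum property. We have
$\Im g\ge a\delta$ on $\Sg$, and $\Im g\le\delta/\kappa$ on $Z_\infty$.

Lemma \ref{lem:model} now gives $g_w(x_\infty)\ne0$. So near $x_\infty$ the
fibers $\{g_\nu=i\}$ are graphs over a fixed disk in the $z$-plane, and they
converge smoothly to a graph $w=w(z)$. The functions $q$ converge smoothly to
$|z|^2-\Im w(z)$, whose K\"ahler metric is flat. By the same lemma, this limit
is critical at $x_\infty$. The claim follows.

\textbf{Part III.} Fix $\eta$ small in terms of $s_0$ and $C$, and fix $c$ as in
the claim. Condition ($*$) is open in $x$, so it holds on a neighborhood $O$ of
$Z\cap F_c$. Let $\gamma$ be a loop in $O$ which is not contractible in $F_c$,
let $x$ be a point of $\gamma$, and put $s:=\eta^{1/2}$.

The loop must leave the disk of radius $s$ about $x$, so it passes through
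$\exp_x(sv)$ for some unit vector $v$. Taylor's formula for $\nabla q$ along
this geodesic gives
\[
|\nabla^2q(x)\,v|\le(2\eta+Cs^2)/s=(2+C)\eta^{1/2}.
\]
Since $\Delta q=2$, the Hessian at $x$ has one eigenvalue near $0$ and one near
$2$. Let $v^+(x)$ be a unit eigenvector for the latter. It can be chosen
continuously along $\gamma$ traversed twice. By Taylor's formula again,
\[
|\nabla q(\exp_x(sv^+(x)))|\ge s-\eta-Cs^2>\eta.
\]
Thus the double of $\gamma$ is homotopic to a loop disjoint from $O$.
Consequently any two loops in $O$ have intersection number zero. By Part I, the
intersection form on $H_1(F_c)$ vanishes, so $F_c$ has genus zero.

\textbf{Part IV.} For either base, a regular fiber is connected, has finite
first Betti number, and has genus zero. So it is the interior of a compact
planar surface $S$. As usual \cite[\S8.2]{GS}, $X$ contains a handlebody whose
inclusion is a homotopy equivalence. It is obtained from $S\times D^2$ by
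attaching $2$-handles along the vanishing cycles, which lie in distinct fibers
and have framing $-1$ relative to the fiber.

Embed $S$ in a disk. The handlebody then embeds in $D^2\times D^2$ with the same
handles attached, and now they are attached along a split link of $(-1)$-framed
unknots. The intersection form of this larger manifold is negative definite. The
embedding is injective on $H_2$, because in both manifolds a class is determined
by its coefficients on the $2$-handles. Hence the intersection form of $V$ is
negative definite.
\end{proof}

\end{document}
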